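\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Convergence to the travelling wave for\\ $p$-Laplacian diffusion in tubular domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D\subset\RR^N$ be a smooth bounded domain and let $p>2$. We consider nonnegative solutions of
\[
\partial_tu=\Delta_pu\quad\text{in } D\times\RR,\quad t>0,
\]
that vanish on the wall of the tube. Audrito and V\'azquez constructed a travelling wave in logarithmic time, showed that compactly supported solutions spread with its speed, and asked whether they converge to shifts of it.

We prove that they do, with a rate. The renormalized error is $O(t^{-\gamma})$ in the $C^1$ norm, where $\gamma>0$ depends only on $p$ and $D$. The free boundary approaches that of the wave at the same rate, uniformly up to the wall. The wave is unique up to shifts. It also attracts solutions with exponential tails, and we find the critical decay exponent.
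\end{abstract}

\section{Introduction}
This paper describes the large-time shape of the solutions to
\begin{equation}\label{eq:P}
\begin{cases}
\partial_tu=\Delta_pu:=\nabla\cdot(|\nabla u|^{p-2}\nabla u) &\text{in }\Omega\times(0,\infty)\\
u=0 &\text{on }\partial\Omega\times(0,\infty)\\
u(\cdot,0)=u_0 &\text{in }\Omega.
\end{cases}
\end{equation}
Here $p>2$ and $\Omega=D\times\RR$ is a tube whose cross-section $D\subset\RR^N$ is bounded, connected and smooth. The datum $u_0$ is always bounded, nonnegative and nontrivial. We write $x=(z,y)\in D\times\RR$, call $\partial\Omega$ the \emph{wall}, and set
\[
\alpha:=\frac1{p-2}.
\]

\paragraph{Travelling waves in tubes.} Audrito and V\'azquez \cite{AV} found a solution of the form
\[
t^{-\alpha}\varphi(z,y-c_*\ln t),
\]
a travelling wave (TW) whose support is bounded to the right. They proved that the fronts of compactly supported solutions lie at $|y|=c_*\ln t+o(\ln t)$. They left open whether such solutions converge to shifts of the wave \cite[Section 7, ``Sharp asymptotics'']{AV}. Their uniqueness statement is also partial: the speed is unique, and any finite wave lies between two shifts of any other. We settle both questions.

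More is known for the Porous Medium Equation, whose wave was constructed by V\'azquez \cite{V07}. Gilding and Goncerzewicz \cite{GG} proved uniqueness and convergence to a shift by means of an invariant integral. Audrito, G\'arriz and Quir\'os \cite{AGQ} added convergence in relative error behind the fronts, with an exponential rate in $\ln t$ on bounded sets. The invariant integral relies on the linearity of the Laplacian, and we know of no analogue for \eqref{eq:P}. For reaction-diffusion equations with $p$-Laplacian diffusion in the whole space, Du, G\'arriz and Quir\'os \cite{DGQ} proved convergence to a wave for radial and for one-dimensional solutions; see also \cite{Bi,DQZ}. In those problems the profile solves an ODE.

\paragraph{The degeneracy of the $\boldsymbol p$-Laplacian.} We squeeze the solution between two shifts of the wave, in the spirit of Fife and McLeod \cite{FM} and Chen \cite{Ch}. That method needs a strong comparison principle, which is not available where $\nabla\varphi=0$, and in particular on the free boundary. Two facts replace it.

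The first is that, where the diffusion is weak, the drift of the moving frame damps perturbations in an exponentially weighted $L^2$ norm. As a result it is enough to order the solution and the wave on one compact subset of $\{\nabla\varphi\ne0\}$. This plays the part of the maximum principle in narrow domains in the sliding method \cite{BN}; the use of such weights goes back to Sattinger \cite{Sa}. The second fact is that $\{\nabla\varphi\neq0\}$ is connected, so that the linear Harnack inequality applies across it. Its proof adapts an estimate of Damascelli and Sciunzi \cite{DS}.

\paragraph{Free boundaries.} We locate the free boundary up to an error $O(t^{-\gamma})$, uniformly in $z\in D$. For this we carry the H\"older estimate of Caffarelli and Friedman \cite{CF} up to the wall. In the Porous Medium case the free boundary is known to lie asymptotically between that of the wave and its concave envelope \cite{GG}, and within uniformly bounded distance of the former \cite{AGQ}. As far as we know, neither its uniform convergence nor a rate at the front has been obtained for that equation.

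\paragraph{Structure of the paper.} Section \ref{sec:prelim} collects the tools, and Section \ref{sec:main} states the main theorem. Section \ref{sec:two} treats the region behind the front and the critical set of the profile. Section \ref{sec:stab} contains the core of the argument, namely the weighted estimate and the squeezing lemma. The main theorem is proved in Section \ref{sec:long}. Section \ref{sec:comments} discusses its optimality and what remains open.

\section{Preliminaries}\label{sec:prelim}
We list the known results that we use and prove one algebraic inequality. Throughout, $g_\pm=\max\{\pm g,0\}$.

\paragraph{The problem in the cross-section.} Let $\Phi=\Phi(z)$ be the unique nonnegative nontrivial weak solution of
\begin{equation}\label{eq:Phi}
-\Delta_p\Phi=\alpha\Phi\quad\text{in }D,\qquad \Phi=0\quad\text{on }\partial D;
\end{equation}
see \cite{SV}. It belongs to $C^1(\overline D)$, it is positive in $D$, and $\nabla\Phi\ne0$ on $\partial D$ by the Hopf lemma \cite{V84}. Thus $\Phi$ is comparable to the distance to $\partial D$, and
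\begin{equation}\label{eq:Hopf}
|f|\le C\|\nabla f\|_{L^\infty(D)}\,\Phi\qquad\text{for all } f\in C^1(\overline D)\text{ vanishing on }\partial D.
\end{equation}

\paragraph{Weak solutions and a priori estimates.} Solutions of \eqref{eq:P} are bounded distributional solutions in $C([0,\infty);L^2_{loc}(\overline\Omega))\cap L^p_{loc}([0,\infty);W^{1,p}_{loc}(\overline\Omega))$ with zero trace on the wall. We use their standard theory of existence, uniqueness and comparison \cite{DB}. The universal bound and the B\'enilan--Crandall estimate read
\begin{equation}\label{eq:apriori}
0\le t^\alpha u(z,y,t)\le\Phi(z),\qquad t\mapsto t^\alpha u(x,t)\ \text{ is nondecreasing};
\end{equation}
see \cite[Section 2]{AV}. We also need two regularity theorems.

\begin{thm}[{\cite[Chapters III, IX, X]{DB}, \cite{Li}}]\label{thm:reg}
Let $\Omega'$ be obtained from $\Omega$ by a translation and a dilation of factor at least $1$. Let $u$ solve $\partial_tu=\Delta_pu$ in $(B_1\cap\Omega')\times(-1,0]$, with $|u|\le\Lambda$ and $u=0$ on $B_1\cap\partial\Omega'$. Then $u$ and $\nabla u$ are H\"older continuous in $\overline{B_{1/2}\cap\Omega'}\times[-\frac12,0]$, with exponent and norms controlled by $p$, $D$ and $\Lambda$.
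\end{thm}
For dilated tubes we use only the estimate on $u$.

\begin{thm}[\cite{Mo,AS}]\label{thm:Moser}
Let $U\subset\RR^{N+1}$ be bounded, open and connected, let $U'\subset U$ be compact, and let $T\ge3$. Let $g$ be a weak solution of
\[
\partial_\tau g=\nabla\cdot(A\nabla g)+c\,\partial_yg+\alpha g\quad\text{in }U\times(0,T+1),
\]
where $A$ is measurable and symmetric, with $\Lambda^{-1}I\le A\le\Lambda I$. Then
\[
\sup_{U'\times[1,T]}g_\pm\le C\|g_\pm\|_{L^2(U\times(0,T+1))}.
\]
If $g\ge0$ for $\tau>1$, then $\sup_{U'}g(\cdot,2)\le C\inf_{U'\times[3,T]}g$. The constant $C$ depends only on $U,U',T,\Lambda,c,\alpha$.
\end{thm}

\paragraph{Algebraic inequalities.} For $q,\zeta\in\RR^{N+1}$ let $a(q)=|q|^{p-2}q$ and
\[
A(q,\zeta)=\int_0^1Da(q+s\zeta)\,ds,\qquad F=a(q+\zeta)-a(q)=A(q,\zeta)\zeta,\qquad Q=F\cdot\zeta .
\]
The matrix $A(q,\zeta)$ is symmetric and its eigenvalues are comparable to $|q|^{p-2}+|\zeta|^{p-2}$. Hence, for all $s\ge0$ and $\eps>0$,
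\begin{equation}\label{eq:Young}
s|F|\le\eps Q+C_\eps\big(|q|^{p-2}s^2+s^p\big),\qquad \big||q+\zeta|^{p/2}-|q|^{p/2}\big|^2\le CQ .
\end{equation}
The next lemma is a variant of Picone's inequality (cf.\ \cite{AH}). The factor $p/2$ is useful because $\frac p2\alpha=\alpha+\frac12$.

\begin{lem}\label{lem:Picone}
There are $b,r_0\in(0,\frac12)$, depending only on $p$, such that
\[
\tfrac p2\big(2r\,a(q)\cdot\zeta-r^2|q|^p\big)\le(1-b)\,Q\qquad\text{for all } q,\zeta\text{ and all }|r|\le r_0 .
\]
\end{lem}
\paragraph{Proof.} Since $p/2<p-1$, we can fix $b$ with $p/2<(1-b)(p-1)$. For $q\ne0$ the matrix $Da(q)$ is positive definite and $Da(q)\zeta\cdot\zeta\ge(p-1)|q|^{p-4}(q\cdot\zeta)^2$. By continuity and homogeneity there is $\delta>0$ such that, for $|\zeta|<\delta|q|$,
\[
(1-b)Q\ge\tfrac p2|q|^{p-4}(q\cdot\zeta)^2\ge\tfrac p2\big(2r\,a(q)\cdot\zeta-r^2|q|^p\big).
\]
For $|\zeta|\ge\delta|q|$ the last expression is at most $pr_0\delta^{1-p}|\zeta|^p$, which is at most $Q/2$ if $r_0$ is small. $\Box$

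\section{Transformed problem and main results}\label{sec:main}
\paragraph{The renormalized problem.} As in \cite{V07,AV}, set
\begin{equation}\label{eq:renorm}
v(x,\tau)=t^\alpha u(x,t),\qquad\tau=\ln t,
\end{equation}
so that
\begin{equation}\label{eq:V}
\partial_\tau v=\Delta_pv+\alpha v\quad\text{in }\Omega\times\RR,\qquad v=0\quad\text{on }\partial\Omega\times\RR .
\end{equation}
Apart from \eqref{eq:apriori}, we take from \cite{AV} only the following two facts.

\begin{thm}[{\cite[Lemmas 4.1 and 5.1]{AV}}]\label{thm:AV}
(a) If $u_0\in L^1(\Omega)$, then $v(\cdot,\tau)\to\Phi$ uniformly on compact subsets of $\Omega$ as $\tau\to\infty$.

(b) There are $c_*>0$ and a continuous weak solution $\varphi=\varphi(z,\xi)$ of
\begin{equation}\label{eq:TW}
\Delta_p\varphi+c_*\partial_\xi\varphi+\alpha\varphi=0\quad\text{in }\Omega,\qquad\varphi=0\quad\text{on }\partial\Omega,
\end{equation}
which is nonincreasing in $\xi$, tends to $\Phi(z)$ as $\xi\to-\infty$, and has support bounded to the right.
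\end{thm}
We fix such a profile, shifted so that $\varphi=0$ for $\xi\ge0$, and define
\[
S(z):=\inf\{\xi:\varphi(z,\xi)=0\},\qquad\lambda_*:=\frac1{(p-2)c_*}.
\]

\paragraph{Main result.} We state the theorem for the right end of the tube. The left end is obtained by reflection.

\begin{thm}\label{thm:main}
Let $u_0\in L^\infty(\Omega)$ be nonnegative and nontrivial, and assume that
\begin{equation}\label{eq:tail0}
\int_\Omega u_0^2\,e^{2\lambda y}\,dx<\infty\qquad\text{for some }\lambda>\lambda_* .
\end{equation}
There exist $\gamma=\gamma(p,D,\lambda)>0$, and $\ell\in\RR$ and $C>0$ depending also on $u_0$, such that (i) and (ii) hold for all large $\tau$.

(i) With $W(z,y,\tau):=\varphi(z,y-c_*\tau-\ell)$,
\[
\sup_{z\in D,\ y\ge0}\left(\frac{|v-W|}{\Phi(z)}+|\nabla v-\nabla W|\right)\le Ce^{-\gamma\tau}.
\]

(ii) If $u_0$ vanishes for large $y$, then $\gamma$ depends only on $p$ and $D$, and for every $z\in D$
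\[
\begin{aligned}
v(z,y,\tau)&>0&&\text{if }\ 0\le y<c_*\tau+\ell+S(z)-Ce^{-\gamma\tau},\\
v(z,y,\tau)&=0&&\text{if }\ y\ge c_*\tau+\ell+S(z)+Ce^{-\gamma\tau}.
\end{aligned}
\]
The function $S$ extends to a H\"older continuous function on $\overline D$.

(iii) The wave is unique. Let $\psi(z,y-c\tau)$, $c\in\RR$, be a bounded, nonnegative, nontrivial solution of \eqref{eq:V} whose profile $\psi$ satisfies \eqref{eq:tail0}. Then $c=c_*$ and $\psi$ is a shift of $\varphi$.
\end{thm}

Let us translate this into the original variables when $u_0$ has bounded support, which includes the data of \cite{AV}. There are two shifts $\ell^+$ and $\ell^-$ such that, uniformly in the half-tubes $\{\pm y\ge0\}$,
\[
u(z,y,t)=t^{-\frac1{p-2}}\Big[\varphi\big(z,|y|-c_*\ln t-\ell^\pm\big)+O(t^{-\gamma})\,\Phi(z)\Big].
\]
For large $t$, every free boundary point in the corresponding half-tube satisfies
\[
|y|=c_*\ln t+\ell^\pm+S(z)+O(t^{-\gamma}).
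\]
In comparison, \cite[Theorem 3.1]{AV} describes $u$ only outside the zones $(c_*-\eps)\ln t<|y|<(c_*+\eps)\ln t$, gives no rate, and locates the free boundary up to $o(\ln t)$. We show in Section \ref{sec:comments} that $\lambda_*$ cannot be lowered and that, in general, the error decays no faster than a power of $t$.

\paragraph{Conventions.} Decreasing $\lambda$ if necessary, we assume
\[
\mu_0:=c_*\lambda-\alpha\in(0,\tfrac12],
\]
and we take $\mu_0=\frac12$ when $u_0$ vanishes for large $y$. A constant is \emph{structural} if it depends only on $p$, $D$ and $\lambda$.

An \emph{eternal solution} is a bounded, nonnegative, nontrivial weak solution of \eqref{eq:V}. This class contains the functions \eqref{eq:renorm} and the waves. We apply \eqref{eq:apriori} from an initial time $t_0$, let $t_0\to0$, and then use Theorem \ref{thm:reg}. This shows that every eternal solution satisfies
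\begin{equation}\label{eq:bounds}
0\le v\le\Phi,\qquad\partial_\tau v\ge0,\qquad\|v(\cdot,\tau)\|_{C^{1,\theta}(\overline\Omega)}\le C,
\end{equation}
with $C$ and $\theta>0$ depending only on $p$ and $D$. Hence the difference $g$ of two eternal solutions, at a fixed time, obeys the interpolation inequality
\begin{equation}\label{eq:interp}
\|g\|_{C^1(\overline\Sigma)}\le C\|g\|_{L^2(\Sigma)}^{\vartheta}\qquad\text{on every slab }\Sigma=D\times(y_0,y_0+1),
\end{equation}
with $\vartheta=\vartheta(p,D)>0$. By comparison, Theorem \ref{thm:AV}(a) extends to all eternal solutions. Together with \eqref{eq:bounds} and \eqref{eq:Hopf}, it gives
\begin{equation}\label{eq:local}
v(\cdot,\tau)/\Phi\to1\quad\text{uniformly on bounded subsets of }\Omega\text{ as }\tau\to\infty .
\end{equation}

Finally, \eqref{eq:tail0} implies
\begin{equation}\label{eq:tail}
\int_\Omega v(x,\tau)^2e^{2\lambda y}\,dx<\infty\qquad\text{for all }\tau.
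\end{equation}
Indeed, test \eqref{eq:P} with $u\rho_j$, where $\rho_j=\min\{e^{2\lambda y},je^{-|y|}\}$. Young's inequality gives $\frac d{dt}\int u^2\rho_j\le C\int u^p\rho_j\le C\|u_0\|_\infty^{p-2}\int u^2\rho_j$, with $C$ independent of $j$. We integrate in time and let $j\to\infty$.

\section{Two preliminary results}\label{sec:two}
This section and the next rest on one energy inequality. Let either $c=0$ and $\psi=\Phi$, or $c=c_*$ and $\psi$ be a shift of $\varphi$. Given an eternal solution $v$, both $\psi$ and $w(z,\xi,\tau)=v(z,\xi+c\tau,\tau)$ solve
\[
\partial_\tau w=\Delta_pw+c\,\partial_\xi w+\alpha w .
\]
Let $h$ be either $\max\{w-\psi,0\}$ or $\min\{w-\psi,0\}$, and evaluate $F$ and $Q$ at $(q,\zeta)=(\nabla\psi,\nabla h)$. Let $\rho(\xi)>0$ be a weight with $\ln\rho$ Lipschitz, and put $E(\tau)=\int_\Omega h^2\rho$. If $E(\tau_0)<\infty$, then $E$ is locally absolutely continuous on $[\tau_0,\infty)$ and
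\begin{gather}
\tfrac12E'\le-\int Q\rho+\int|h||F||\rho'|+\alpha E-\frac c2\int h^2\rho',\label{eq:energy}\\
E(\tau)\le e^{C(\tau-\tau_0)}E(\tau_0).\label{eq:growth}
\end{gather}
Here $C$ depends only on $p$, $D$ and the Lipschitz constant of $\ln\rho$. For integrable $\rho$, \eqref{eq:energy} follows by testing the difference of the two equations with $h\rho$, using Steklov averages. Then \eqref{eq:Young} and \eqref{eq:bounds} give $E'+\int Q\rho\le CE$, and hence \eqref{eq:growth}. For general $\rho$, this last bound is uniform for the weights $\min\{\rho,je^{-|\xi|}\}$, so we may let $j\to\infty$.

\paragraph{I. Exponential convergence behind the front.} The sub-solutions below are of the kind used in \cite{Bi,DQZ,AGQ}. The idea of combining them with an exponential rate in the middle of the domain comes from \cite{DQZ,AGQ}. Here that rate is obtained from Lemma \ref{lem:Picone}.

\begin{lem}\label{lem:plateau}
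Let $v$ be an eternal solution and $0<c<c_*$. There is $\gamma_0=\gamma_0(p,D,c)>0$ such that
\begin{equation}\label{eq:plateau}
\|v(\cdot,\tau)-\Phi\|_{C^1(\overline D\times[-c\tau,c\tau])}=O(e^{-\gamma_0\tau})\qquad\text{as }\tau\to\infty.
\end{equation}
Moreover, there are $L>0$ and a function $k(\tau)\uparrow1$ such that, for large $\tau$,
\begin{equation}\label{eq:lower}
v(z,y,\tau)\ge k(\tau)\,\varphi(z,y-c_*\tau+L)\qquad\text{in }\{y\ge0\}.
\end{equation}
\end{lem}
\paragraph{Proof.} \emph{Step 1: Sub-solutions.} Let $k:[\tau_0,\infty)\to(0,1)$ be a $C^1$ function with $k'\le\alpha(k-k^{p-1})$, and suppose that $v(z,0,\tau)\ge k(\tau)\Phi(z)$ for $\tau\ge\tau_0$. Define
\[
\underline v=k(\tau)\varphi(z,y-s(\tau)),\qquad s(\tau)=c_*\int_{\tau_0}^\tau k^{p-2}.
\]
By \eqref{eq:TW},
\[
\partial_\tau\underline v-\Delta_p\underline v-\alpha\underline v=(k'-\alpha k+\alpha k^{p-1})\varphi\le0 .
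\]
Also $\underline v(\cdot,\tau_0)=0$ in $\{y\ge0\}$, and $\underline v\le v$ on $\{y=0\}$. Comparison in each half-tube gives
\begin{equation}\label{eq:sub}
v(z,y,\tau)\ge k(\tau)\varphi(z,|y|-s(\tau))\qquad\text{for }\tau\ge\tau_0 .
\end{equation}
By \eqref{eq:local} we may take for $k$ any constant in $(0,1)$, if $\tau_0$ is large. Applied to the wave, \eqref{eq:local} also shows that $\varphi/\Phi\to1$ uniformly as $\xi\to-\infty$. Therefore $v/\Phi\to1$ uniformly in $\{|y|\le c'\tau\}$ for every $c'<c_*$.

\emph{Step 2: The rate.} Let $c'=(c+c_*)/2$, $h=v-\Phi\le0$ and $r=h/\Phi$. For large $\tau$ and $|y|\le c'\tau$ we have $|r|\le r_0$. For each such $y$, test \eqref{eq:Phi} with the Lipschitz function $h^2/\Phi$ and apply Lemma \ref{lem:Picone}:
\[
(\alpha+\tfrac12)\int_Dh^2\,dz=\frac p2\int_D\big(2r\,a(\nabla\Phi)\cdot\nabla h-r^2|\nabla\Phi|^p\big)dz\le(1-b)\int_DQ\,dz .
\]
By \eqref{eq:Young} we can fix $\kappa=\kappa(p,D)\in(0,1/(4c_*)]$ such that $\kappa|h||F|\le bQ+h^2/4$. Then \eqref{eq:energy}, in the fixed frame and with $\rho=e^{-\kappa|y-y_0|}$, gives
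\[
\tfrac12E'\le-\tfrac14E+(\alpha+\tfrac12)\int_{\{|y|>c'\tau\}}h^2\rho\le-\tfrac14E+Ce^{-\kappa(c'\tau-|y_0|)} .
\]
Hence $E(\tau)\le Ce^{-\kappa(c'\tau-|y_0|)}$, with $C$ independent of $y_0$. Taking $|y_0|\le c\tau$ and using \eqref{eq:interp} proves \eqref{eq:plateau}.

\emph{Step 3: A bounded delay.} We may assume $\gamma_0\le\frac12$. By \eqref{eq:plateau} and \eqref{eq:Hopf}, $v(z,0,\tau)\ge k(\tau)\Phi(z)$ with $k=1-Ce^{-\gamma_0\tau}$. We have $k'=\gamma_0(1-k)$, while $\alpha(k-k^{p-1})=(1+o(1))(1-k)$. So Step 1 applies for large $\tau_0$. Since $1-k^{p-2}$ is integrable, $s(\tau)\ge c_*\tau-L$ for some $L$, and \eqref{eq:sub} gives \eqref{eq:lower}. $\Box$

\paragraph{II. The critical set of the wave profile.} Let
\[
G:=\{x\in\Omega:\nabla\varphi(x)\ne0\}.
\]
In this open set \eqref{eq:TW} is locally uniformly elliptic, and $\varphi$ is smooth.

\begin{lem}\label{lem:profile}
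(a) As $\xi\to-\infty$, $\varphi/\Phi\to1$ and $\partial_\xi\varphi/\varphi\to0$ uniformly in $D$.

(b) The set $G$ is connected and contains a half-line $\{z_0\}\times(-\infty,\xi_0]$. Moreover, $\partial_\xi\varphi<0$ in $G$.
\end{lem}
\paragraph{Proof.} By \eqref{eq:bounds}, $\varphi(z,\xi-s)\to\Phi(z)$ in $C^1(\overline D\times[-2,2])$ as $s\to\infty$. This gives the first limit in (a). It also gives the half-line, for any $z_0\in D$ with $\nabla\Phi(z_0)\ne0$. In a fixed neighbourhood of the wall the gradients stay away from zero for large $s$. By the Schauder estimates, the convergence then holds in $C^2$ near $\partial D\times[-1,1]$. Since $\partial_\xi\varphi=0$ on the wall, the second limit in (a) follows.

The open set $P=\{\varphi>0\}$ contains $G$. It is connected, because $\varphi$ is nonincreasing in $\xi$ and $P$ contains a half-tube. We prove the rest of (b) in three steps, of which the first two follow the method of \cite{DS}.

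\emph{Step 1: Second derivatives.} For a unit vector $e$ and small $s>0$, the quotient $h_s=(\varphi(\cdot+se)-\varphi)/s$ is locally bounded, uniformly in $s$. It solves
\begin{equation}\label{eq:quot}
\nabla\cdot(A_s\nabla h_s)+c_*\partial_\xi h_s+\alpha h_s=0,\qquad A_s=A(\nabla\varphi,s\nabla h_s),
\end{equation}
where $C^{-1}|\nabla\varphi|^{p-2}I\le A_s\le CI$. Testing with $\chi^2h_s$, $\chi\in C_c^\infty(\Omega)$, bounds $\int\chi^2A_s\nabla h_s\cdot\nabla h_s$ uniformly in $s$. By the second inequality in \eqref{eq:Young}, $V:=|\nabla\varphi|^{p/2}$ belongs to $W^{1,2}_{loc}(\Omega)$.

\emph{Step 2: $|\nabla\varphi|^{2-p}\in L^1_{loc}(P)$.} Each point of $P\setminus G$ has a neighbourhood in which $-\Delta_p\varphi=\alpha\varphi+c_*\partial_\xi\varphi\ge f_0$ for some constant $f_0>0$. Let $\chi\ge0$ be a cut-off function supported there. Put $m=2(p-2)/p$, so that $V^m=|\nabla\varphi|^{p-2}$ and $|a(\nabla\varphi)|=V^{1+m/2}$. Testing with $\chi^2(V+\eps)^{-m}$, we find that $J=\int\chi^2(V+\eps)^{-m}$ satisfies
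\[
f_0J\le\int\chi(V+\eps)^{-m/2}\big(m\chi|\nabla V|+2V|\nabla\chi|\big)\le CJ^{1/2},
\]
with $C$ independent of $\eps$. The claim follows as $\eps\to0$.

\emph{Step 3: Connectedness.} Take $e=(0,-1)$ in \eqref{eq:quot}, so that $h_s\ge0$. Let $0\le\chi\in C^\infty_c(P)$, $0<\eps<\frac12$ and $g=\ln(1+h_s/\eps)$. Testing with $\chi^2/(h_s+\eps)$ and dropping a term of favourable sign gives
\[
\int\chi^2A_s\nabla g\cdot\nabla g\le2\int\chi A_s\nabla g\cdot\nabla\chi+c_*\int g\,\partial_\xi(\chi^2).
\]
So the left side is at most $C|\ln\eps|$. Let $s\to0$ and put $g_\eps=\ln(1+|\partial_\xi\varphi|/\eps)$. Fatou's lemma, followed by Step 2 and the Cauchy--Schwarz inequality, gives
\[
\int_G\chi^2|\nabla\varphi|^{p-2}|\nabla g_\eps|^2\le C|\ln\eps|,\qquad\int_G\chi|\nabla g_\eps|\le C|\ln\eps|^{1/2}.
\]

Let $G_1$ be a component of the nonempty open set $\{\partial_\xi\varphi<0\}\subset G$. The function
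\[
f_\eps=\mathbf 1_{G_1}\,(g_\eps-1)_+/|\ln\eps|
\]
vanishes near $P\cap\partial G_1$, so it is locally Lipschitz in $P$. As $\eps\to0$, we have $f_\eps\to\mathbf 1_{G_1}$ boundedly and $\nabla f_\eps\to0$ in $L^1_{loc}(P)$. Since $P$ is connected, $\mathbf 1_{G_1}=1$ a.e.\ in $P$. Thus $G_1$ is dense in $P$, and $G_1=\{\partial_\xi\varphi<0\}$.

In $G$, the function $-\partial_\xi\varphi\ge0$ solves the linearization of \eqref{eq:TW}. If it vanished at a point of $G$, the classical strong maximum principle would make it vanish nearby, contradicting the density of $G_1$. Hence $G=G_1$. $\Box$

\section{Stability of the special wave solution}\label{sec:stab}
In this section $v$ is an eternal solution satisfying \eqref{eq:tail}, and constants are structural unless we say otherwise. We work in the moving frame and write
\[
w(z,\xi,\tau)=v(z,\xi+c_*\tau,\tau),\qquad\varphi_\ell(z,\xi)=\varphi(z,\xi-\ell),\qquad U_\ell=U+(0,\ell)\quad\text{for }U\subset\Omega .
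\]
Note that $\varphi_\ell$ is nondecreasing in $\ell$. For $R>0$ and $\kappa\in(0,2\lambda]$ to be chosen, let
\[
\rho(\xi)=\begin{cases}e^{\kappa(\xi+R)}&\text{if }\xi\le-R\\ e^{2\lambda(\xi+R)}&\text{if }\xi\ge-R,\end{cases}\qquad
E^\pm_\ell(\tau)=\int_\Omega(w-\varphi_\ell)_\pm^2\,\rho(\xi-\ell)\,dz\,d\xi .
\]
These integrals are finite by \eqref{eq:tail}.

\begin{lem}\label{lem:energy}
There are structural constants $R,\kappa,\delta_0,C_0>0$ and a structural compact set $K\subset G$ with the following property. Fix $\ell\in\RR$ and a sign. For a.e.\ $\tau$ at which
\begin{equation}\label{eq:small}
c_*\tau+\ell\ge R+1,\qquad(w-\varphi_\ell)_\pm\le\delta_0\Phi\quad\text{in }\{\xi\ge-c_*\tau\},
\end{equation}
and $(w-\varphi_\ell)_\pm=0$ on $K_\ell$, we have
\[
(E^\pm_\ell)'\le-\mu_0E^\pm_\ell+C_0e^{-\kappa(c_*\tau+\ell)} .
\]
\end{lem}
\paragraph{Proof.} Put $X=c_*\tau+\ell$, $h=\pm(w-\varphi_\ell)_\pm$ and $E=E_\ell^\pm$. Translate $\xi$ so that $\varphi_\ell$ becomes $\varphi$. Then $|h|\le\delta_0\Phi$ for $\xi\ge-X$, and $h=0$ on $K$.

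\emph{Step 1: Behind the front.} Take $\delta_0\le r_0/2$, and $R$ so large that $\varphi\ge\Phi/2$ for $\xi\le1-R$. Let $\chi(\xi)$ be the piecewise linear function equal to $1$ on $[1-X,-R]$ and to $0$ outside $(-X,1-R)$. On its support $r=h/\varphi$ satisfies $|r|\le r_0$. Testing \eqref{eq:TW} with $\chi\rho h^2/\varphi$ gives
\[
\alpha\int\chi\rho h^2=\int\chi\rho\big(2r\,a(\nabla\varphi)\cdot\nabla h-r^2|\nabla\varphi|^p\big)+\int\frac{\partial_\xi\varphi}{\varphi}\Big(|\nabla\varphi|^{p-2}(\chi\rho)'-c_*\chi\rho\Big)h^2 .
\]
We multiply by $p/2$ and apply Lemma \ref{lem:Picone}. Since $|(\chi\rho)'|\le(1+2\lambda)\rho$, Lemma \ref{lem:profile}(a) allows us to fix $R$, independently of $\kappa$, so that
\begin{equation}\label{eq:coercive}
(\alpha+\tfrac12)\int\chi\rho h^2\le(1-b)\int Q\rho+\frac{\mu_0}4E .
\end{equation}

\emph{Step 2: The drift.} We have $\rho'\ge0$ everywhere and $\frac{c_*}2\rho'=(\alpha+\mu_0)\rho$ for $\xi>-R$. Since $\mu_0\le\frac12$,
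\[
(\alpha+\mu_0)E\le(\alpha+\tfrac12)\int\chi\rho h^2+\frac{c_*}2\int h^2\rho'+(\alpha+\tfrac12)\int_{\{\xi<1-X\}}h^2\rho .
\]
The last term is at most $Ce^{-\kappa X}$, with $C$ depending on $\kappa$. Inserting this and \eqref{eq:coercive} in \eqref{eq:energy}, we get
\[
\tfrac12E'\le-\tfrac34\mu_0E-b\int Q\rho+\int|h||F|\rho'+Ce^{-\kappa X}.
\]
Put $\omega=\rho'/\rho\in\{\kappa,2\lambda\}$. By \eqref{eq:Young},
\[
\omega|h||F|\le\tfrac b2Q+C\big(\omega^2|\nabla\varphi|^{p-2}+\omega^p|h|^{p-2}\big)h^2 .
\]
Fix $\kappa$ so small that the coefficient of $h^2$ is at most $\mu_0/4$ for $\xi<-R$. Fix $\delta_0$ and $\eta_0>0$ so small that the same bound holds wherever $\xi>-R$ and $|\nabla\varphi|<\eta_0$. The remaining set
\[
Z=\{(z,\xi)\in\overline\Omega:\ \xi\ge-R,\ |\nabla\varphi|\ge\eta_0\}\subset\overline D\times[-R,0]
\]
is compact, and
\begin{equation}\label{eq:Garding}
\tfrac12E'\le-\tfrac12\mu_0E-\frac b2\int Q\rho+C\int_Zh^2\rho+Ce^{-\kappa X}.
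\end{equation}

\emph{Step 3: The wall.} For small $\delta>0$ let $K=Z\cap\{\mathrm{dist}(z,\partial D)\ge\delta\}$, a compact subset of $G$. Let $Y$ be the union of those inner normal segments of length $\delta$, issuing from the wall, that meet $Z$. If $\delta$ is small, then $|\nabla\varphi|\ge\eta_0/2$ on $Y$. On each segment $\rho$ is constant and $h$ vanishes at one end. Since $h=0$ on $K$, the one-dimensional Poincar\'e inequality gives
\[
\int_Zh^2\rho\le\int_Yh^2\rho\le C\delta^2\int_Y|\nabla h|^2\rho\le C\delta^2\eta_0^{2-p}\int Q\rho .
\]
For $\delta$ small this term is absorbed in \eqref{eq:Garding}. $\Box$

\paragraph{One-sided distances to the wave.} Define
\[
\cN^\pm_\ell(\tau):=\Big(E^\pm_\ell(\tau)+\frac{2C_0}{\kappa c_*}e^{-\kappa(c_*\tau+\ell)}\Big)^{1/2},\qquad\mu:=\tfrac12\min\{\mu_0,\kappa c_*/2\}.
\]
The conclusion of Lemma \ref{lem:energy} implies $(\cN^\pm_\ell)'\le-\mu\,\cN^\pm_\ell$. We need three more properties, which hold without any smallness. By \eqref{eq:growth},
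\begin{equation}\label{eq:N1}
\cN^\pm_\ell(\tau+s)\le e^{Cs}\cN^\pm_\ell(\tau)\qquad\text{for }s\ge0 .
\end{equation}
Since $\varphi$ is monotone and Lipschitz, and $\rho$ is integrable on $(-\infty,1)$,
\begin{equation}\label{eq:N2}
\cN^\pm_{\ell\pm s}\le C_1\cN^\pm_\ell,\qquad\cN^\pm_{\ell\mp s}\le C_1(\cN^\pm_\ell+s)\qquad\text{for }0\le s\le1 .
\end{equation}
Finally, $g=w-\varphi_\ell$ solves the linear equation
\begin{equation}\label{eq:linear}
\partial_\tau g=\nabla\cdot(A\nabla g)+c_*\partial_\xi g+\alpha g,\qquad A=A(\nabla\varphi_\ell,\nabla w-\nabla\varphi_\ell),
\end{equation}
where $C^{-1}|\nabla\varphi_\ell|^{p-2}I\le A\le CI$. It is uniformly parabolic on compact subsets of $G_\ell$. For compact $U\subset G$ and $T\ge3$, Theorem \ref{thm:Moser} and \eqref{eq:N1} therefore give
\begin{equation}\label{eq:N3}
(w-\varphi_\ell)_\pm\le C(U,T)\,\cN^\pm_\ell(\tau_0)\qquad\text{in }U_\ell\times[\tau_0+1,\tau_0+T].
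\end{equation}

In the next two lemmas, a \emph{threshold} is a number in $(0,1)$. For the sign $+$ it is structural. For the sign $-$ it may depend also on $v$ and on an upper bound $\bar\ell$ for $\ell$.

\begin{lem}\label{lem:decay}
There are a structural constant $C_2$, a time $\tau_1=\tau_1(v)$ and a threshold $\eps_1$ with the following property. If $\tau_0\ge\tau_1$, $T\ge3$, $\cN^\pm_\ell(\tau_0)\le\eps_1$, and $(w-\varphi_\ell)_\pm=0$ on $K_\ell\times[\tau_0+3,\tau_0+T]$, then
\[
\cN^\pm_\ell(\tau_0+T)\le C_2e^{-\mu T}\cN^\pm_\ell(\tau_0).
\]
\end{lem}
\paragraph{Proof.} We first find a threshold $\eps'$ such that $\cN^\pm_\ell(\tau)\le\eps'$ and $\tau\ge\tau_1$ imply \eqref{eq:small}. The condition on $c_*\tau+\ell$ follows from the definition of $\cN_\ell^\pm$. For the other condition we split the tube at $\xi=\ell-R'$.

Let $-c_*\tau\le\xi\le\ell-R'$. Then $(w-\varphi_\ell)_+\le\Phi-\varphi_\ell\le\delta_0\Phi$ for a structural $R'$. By \eqref{eq:lower},
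\[
(w-\varphi_\ell)_-\le\Phi-k(\tau)\varphi_{-L}\le\delta_0\Phi
\]
if $\tau\ge\tau_1(v)$ and $R'$ is large in terms of $L+\bar\ell$.

For $\xi\ge\ell-R'$ the weight is at least $\rho(-R')$. So it suffices to show that $g=\pm(w-\varphi_\ell)$ satisfies $g\le\delta_0\Phi$ on any unit slab on which $\|g_+\|_{L^2}$ is below a structural constant. This follows by compactness. Indeed, let $g_j$ be bounded in $C^{1,\theta}$ on a slab and vanish on the wall, with $\|(g_j)_+\|_{L^2}\to0$. A subsequence converges in $C^1$ to some $g_\infty\le0$, and $g_j\le g_j-g_\infty\le o(1)\Phi$ by \eqref{eq:Hopf}.

By \eqref{eq:N1} we can now choose $\eps_1$ so that $\cN^\pm_\ell(\tau_0+3)\le\eps'/2$. On $[\tau_0+3,\tau_0+T]$ we have $(\cN^\pm_\ell)'\le-\mu\,\cN^\pm_\ell$ as long as $\cN^\pm_\ell\le\eps'$. By continuity this holds on the whole interval, and the lemma follows. $\Box$

\medskip
The next lemma says that a small failure of ordering costs only a proportionally small shift.

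\begin{lem}\label{lem:stability}
There are structural constants $M\ge1$, $\nu>0$ and a threshold $\eps_0$ with the following property. If $0<s\le\eps_0$, $\tau_0\ge\tau_1$ and $\cN^\pm_\ell(\tau_0)\le s/M$, then
\[
\cN^\pm_{\ell\pm s}(\tau)\le s\,e^{-\nu(\tau-\tau_0)}\qquad\text{for all }\tau\ge\tau_0 .
\]
\end{lem}
\paragraph{Proof.} We treat the sign $+$. For the sign $-$ the shifts are made to the left, so they remain below $\bar\ell$.

Fix $s_0\in(0,1)$ such that the compact set $K'=\bigcup_{|s|\le s_0}K_s$ lies in $G$. By Lemma \ref{lem:profile}, $\partial_\xi\varphi\le-m_0<0$ on $K'$. Fix $T_0\ge3$ with $C_1C_2e^{-\mu T_0}\le\frac12$, and let $M_0=C(K',T_0)/m_0$, with the constant of \eqref{eq:N3}.

Suppose that $\cN^+_\ell(\tau_0)\le\eps$, where $M_0\eps\le s_0$ and $C_1\eps\le\eps_1$. Put $\ell_1=\ell+M_0\eps$. Since $K_{\ell_1}\subset K'_\ell$, \eqref{eq:N3} gives
\[
w\le\varphi_\ell+m_0M_0\eps\le\varphi_{\ell_1}\qquad\text{on }K_{\ell_1}\times[\tau_0+1,\tau_0+T_0].
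\]
By Lemma \ref{lem:decay} and \eqref{eq:N2}, $\cN^+_{\ell_1}(\tau_0+T_0)\le\eps/2$. Iterating, we obtain shifts $\ell_j\in[\ell,\ell+2M_0\eps]$ with $\cN^+_{\ell_j}(\tau_0+jT_0)\le2^{-j}\eps$.

Now take $\eps=s/M$ with $M\ge2M_0$, and $\eps_0=\min\{s_0,\eps_1/C_1\}$. For $jT_0\le\tau-\tau_0\le(j+1)T_0$, \eqref{eq:N1} and \eqref{eq:N2} give $\cN^+_{\ell+s}(\tau)\le C2^{-j}s/M$. The lemma follows with $M\ge2C$ and $\nu=(\ln2)/T_0$. $\Box$

\paragraph{Squeezing.} Fix $\bar\ell$, and let $\eps_2=\eps_2(v,\bar\ell)$ be the least of the numbers $s_0$, $\eps_0$ and $\eps_1/(2C_1)$, over both signs.

\begin{lem}\label{lem:squeeze}
For every $d_0>0$ there is $\sigma_0\in(0,1)$, and for every $\sigma\in(0,\sigma_0]$ there are $\eta,T_*>0$, all independent of $v$ and $\bar\ell$, with the following property. Assume that $\tau_0\ge\tau_1$, $\ell_-<\ell_+\le\bar\ell$, and
\[
d:=\ell_+-\ell_-\le d_0,\qquad\sigma d\le\eps_2,\qquad\cN^\pm_{\ell_\pm}(\tau_0)\le\eta d\quad\text{for both signs}.
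\]
Then there are $\ell'_\pm$ with $d':=\ell'_+-\ell'_-=(1-\sigma/2)d$ such that
\[
\cN^\pm_{\ell'_\pm}(\tau_0+T_*)\le\eta d',\qquad\big[\ell'_--\tfrac{d'}2,\ \ell'_++\tfrac{d'}2\big]\subset\big[\ell_--\tfrac d2,\ \ell_++\tfrac d2\big].
\]
\end{lem}
\paragraph{Proof.} Fix a structural $T\ge3$ with $2C_1C_2e^{-\mu T}\le1/(4M)$.

\emph{Step 1: A gap at one point.} By Lemma \ref{lem:profile}, the segment $\Gamma=\{z_0\}\times[\xi_0-d_0,\xi_0]$ lies in $G$, and $\partial_\xi\varphi\le-2m_1<0$ on it. The point $x_0=(z_0,\xi_0+\ell_-)$ belongs to $\Gamma_{\ell_+}\cap\Gamma_{\ell_-}$, and $\varphi_{\ell_+}(x_0)-\varphi_{\ell_-}(x_0)\ge2m_1d$. So at $(x_0,\tau_0+2)$ either $\varphi_{\ell_+}-w\ge m_1d$ or $w-\varphi_{\ell_-}\ge m_1d$. We assume the first alternative; the second is symmetric.

\emph{Step 2: Spreading the gap.} Since $G$ is connected, there is a connected open set $U\Subset G$ containing $K'\cup\Gamma$. Let $C_3=C(\overline U,T+1)$ be the constant of \eqref{eq:N3}. The function
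\[
f=\varphi_{\ell_+}-w+C_3\eta d\,e^{\alpha(\tau-\tau_0)}
\]
solves \eqref{eq:linear} with $\ell=\ell_+$, and it is nonnegative in $U_{\ell_+}\times[\tau_0+1,\tau_0+T+1]$. By the Harnack inequality of Theorem \ref{thm:Moser},
\[
f\ge2m_2d\qquad\text{on }K'_{\ell_+}\times[\tau_0+3,\tau_0+T],
\]
where $m_2>0$ depends only on $d_0$ and the structure. Choose $\sigma_0$ with $\sigma_0\|\partial_\xi\varphi\|_\infty\le m_2$, and set
\[
\eta=\min\big\{m_2e^{-\alpha T}/C_3,\ \sigma/(4M)\big\},\qquad\ell=\ell_+-\sigma d .
\]
Then $K_\ell\subset K'_{\ell_+}$, and $w\le\varphi_{\ell_+}-m_2d\le\varphi_\ell$ on $K_\ell\times[\tau_0+3,\tau_0+T]$.

\emph{Step 3: The new shifts.} By \eqref{eq:N2}, $\cN^+_\ell(\tau_0)\le2C_1\sigma d\le\eps_1$. Lemma \ref{lem:decay} and the choice of $T$ give $\cN^+_\ell(\tau_0+T)\le\sigma d/(4M)$. By the choice of $\eta$, also $\cN^-_{\ell_-}(\tau_0)\le\sigma d/(4M)$. We apply Lemma \ref{lem:stability} to both, with $s=\sigma d/4$. For
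\[
\ell'_+=\ell_+-\tfrac34\sigma d,\qquad\ell'_-=\ell_--\tfrac14\sigma d
\]
it yields $\cN^\pm_{\ell'_\pm}(\tau)\le\frac14\sigma d\,e^{-\nu(\tau-\tau_0-T)}$ when $\tau\ge\tau_0+T$. These shifts have the stated difference and satisfy the stated inclusion. Since $d'\ge d/2$, it remains to choose $T_*$ with $e^{-\nu(T_*-T)}\le\eta$. $\Box$

\section{Long time behaviour for general solutions}\label{sec:long}
We first prove convergence and uniqueness, and then turn to the free boundary.

\paragraph{Proof of Theorem \ref{thm:main}, parts (i) and (iii).} Let $v$ be any eternal solution satisfying \eqref{eq:tail}.

\emph{Step 1: Two initial shifts.} Split the integral $E_\ell^+(\tau_1)$ at $\xi=\ell-R'$, with $R'\ge R$:
\[
E^+_\ell(\tau_1)\le Ce^{-\kappa R'}+C(R')\,e^{-2\lambda\ell}\int_\Omega w(\cdot,\tau_1)^2e^{2\lambda\xi} .
\]
Hence $\cN^+_\ell(\tau_1)\to0$ as $\ell\to\infty$. For the sign $+$, the threshold of Lemma \ref{lem:stability} does not depend on $\ell$. Therefore $\cN^+_L(\tau)\to0$ as $\tau\to\infty$, for every large $L$. We fix such an $L$ for which \eqref{eq:lower} also holds. The function $(w-\varphi_{-L})_-$ is bounded, vanishes for $\xi\ge-L$, and tends to $0$ pointwise by \eqref{eq:lower}. By dominated convergence, $\cN^-_{-L}(\tau)\to0$ as well.

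\emph{Step 2: Iteration.} Take $\bar\ell=2L+1$, $d_0=2L$ and $\sigma=\min\{\sigma_0,\eps_2/(2L)\}$. By Step 1, Lemma \ref{lem:squeeze} applies to $\ell_\pm=\pm L$ at some large time. Its conclusion reproduces its hypotheses, so it can be applied indefinitely. The nested intervals shrink to a point $\ell\in[-2L,2L]$, and the $j$-th pair of shifts lies within $4L(1-\sigma/2)^j$ of $\ell$. By \eqref{eq:N1} and \eqref{eq:N2},
\[
\cN^\pm_\ell(\tau)=O\big((1-\sigma/2)^{\tau/T_*}\big).
\]

This rate still depends on $v$. To remove the dependence, we restart the iteration from the shifts $\ell\pm\eps_2/2$, with $d_0=1$ and $\sigma$ equal to the corresponding $\sigma_0$. By \eqref{eq:N2} the hypotheses hold at a sufficiently late time, and all the intervals lie below $\bar\ell$. Now $\sigma$ and $T_*$ are structural. Calling the limit shift $\ell$ again, we obtain a structural $\gamma_1>0$ with
\begin{equation}\label{eq:L2rate}
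\int_\Omega(w-\varphi_\ell)^2\rho(\xi-\ell)\,dz\,d\xi=O(e^{-2\gamma_1\tau}).
\end{equation}

\emph{Step 3: Proof of part (i).} Let $\eps=\min\{c_*/2,\gamma_1/\kappa\}$. In $\{\xi\ge-\eps\tau\}$ the weight is at least $C^{-1}e^{-\gamma_1\tau}$. So \eqref{eq:L2rate} and \eqref{eq:interp} show that $v-W$ is $O(e^{-\vartheta\gamma_1\tau/2})$ in $C^1$ on $\{y\ge(c_*-\eps)\tau\}$. On $\{0\le y\le(c_*-\eps)\tau\}$ we apply \eqref{eq:plateau} to both $v$ and $W$. Together with \eqref{eq:Hopf}, this proves (i).

\emph{Step 4: Proof of part (iii).} Steps 1--3 apply to $v=\psi(z,y-c\tau)$. They give
\[
\psi(z,\xi+(c_*-c)\tau)\to\varphi_\ell(z,\xi)\qquad\text{as }\tau\to\infty,\text{ for all }(z,\xi)\in\Omega .
\]
If $c\ne c_*$, the limit of the left side cannot depend on $\xi$, whereas $\varphi_\ell$ does. Hence $c=c_*$ and $\psi=\varphi_\ell$. $\Box$

\subsection{The free boundary}
Uniform closeness of two solutions controls the distance between their supports. To convert that distance into a longitudinal shift, we show that supports expand at a definite rate, even next to the wall. We follow the scheme of \cite{CF}.

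Below, $u$ is related to an eternal solution $v$ by \eqref{eq:renorm}. Translations in $\tau$ allow us to normalize any given time to $t=1$. As barriers we use the explicit solutions
\[
\Psi_{x_1,T}(x,t)=k_0\left(\frac{|x-x_1|^p}{T-t}\right)^{\alpha},\qquad t<T,\qquad k_0^{p-2}=\frac{\alpha}{(p\alpha)^{p-1}(N+1+p\alpha)} .
\]
The first lemma is an estimate of Harnack--Carleson type (cf.\ \cite{DB,AGS}). We include a proof, since $x_0$ may be arbitrarily close to the wall.

\begin{lem}\label{lem:Carleson}
There is $C=C(p,D)$ such that, if $x_0\in\Omega$ and $u(x_0,t_0)=0$, then
\[
u(x,t)\le C\left(\frac{|x-x_0|^p}{\min\{t,\,t_0-t\}}\right)^\alpha\qquad\text{for }x\in\Omega,\ 0<t<t_0 .
\]
\end{lem}
\paragraph{Proof.} Assume $t=1$. For $r>0$, let $H$ be the maximum over $\overline\Omega$ of $u(x,1)(|x-x_0|+r)^{-p\alpha}$. Let $x_1$ be a maximum point, and put $\varrho=|x_1-x_0|+r$. We show that either $H\le H_0$ or $H^{p-2}\le C/(t_0-1)$, where $H_0$ and $C$ depend only on $p$ and $D$. The lemma then follows as $r\to0$.

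Let $H>H_0$. Since $H\varrho^{p\alpha}=u(x_1,1)\le\|\Phi\|_\infty$, a large $H_0$ makes $\varrho\le1$ as small as we wish, and $H^{2-p}\le\frac12$. The function
\[
\tilde u(x,s)=\frac{u(x_1+\varrho x,\,1+H^{2-p}s)}{H\varrho^{p\alpha}}
\]
solves the same equation in $\tilde\Omega=(\Omega-x_1)/\varrho$, and $\tilde u(0,0)=1$. By the choice of $x_1$ and the monotonicity of $t^\alpha u$, we have $\tilde u\le2^{(p+1)\alpha}$ in $(B_1\cap\tilde\Omega)\times[-1,0]$. Theorem \ref{thm:reg} gives $\delta=\delta(p,D)\in(0,\frac12)$ with $\tilde u(\cdot,0)\ge\frac12$ in $B_\delta\cap\tilde\Omega$. Since $\tilde u$ vanishes on the wall, $B_\delta\subset\tilde\Omega$.

The point $\tilde x_0=(x_0-x_1)/\varrho$ lies in $B_1\cap\tilde\Omega$. For $H_0$ large, $\partial\tilde\Omega$ is almost flat on unit scales. So there is a chain of balls $B_\delta(x^i)\subset\tilde\Omega$, $0\le i\le n$, with $n\le n_0(p,D)$, such that
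\[
x^0=0,\qquad|x^{i+1}-x^i|\le\delta/4,\qquad\tilde x_0\in B_\delta(x^n).
\]
If $\tilde x_0$ is within $\delta$ of the wall, the last ball is the interior ball tangent at the nearest wall point.

Suppose that $\tilde u\ge\eps$ in $B_{\delta/4}(x^i)$ at some time. Place below $\tilde u$ the Barenblatt solution that has height $\eps$ and support $\overline B_{\delta/4}(x^i)$ at that time. Comparison is valid until its support fills $\overline B_\delta(x^i)$. At that moment $\tilde u>0$ in $B_\delta(x^i)$, and $\tilde u\ge\eps'$ in $B_{\delta/2}(x^i)\supset B_{\delta/4}(x^{i+1})$. Both $\eps'>0$ and the elapsed time depend only on $\eps,\delta,p,N$. Following the chain, we find $s\le C$ with $\tilde u(\tilde x_0,s)>0$. But $u(x_0,\cdot)$ vanishes up to time $t_0$, by monotonicity. Hence $t_0<1+CH^{2-p}$. $\Box$

\begin{lem}\label{lem:expand}
There is $\beta=\beta(p,D)\ge1$, and for every $s_1>0$ there is $c_1=c_1(p,D,s_1)\in(0,1)$, with the following property. If $x_0\in\Omega$, $v(x_0,\tau_0)=0$ and $v(\cdot,\tau_0-s_1)=0$ in $B_1(x_0)\cap\Omega$, then
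\[
v(\cdot,\tau_0-s)=0\quad\text{in }B_{c_1s^\beta}(x_0)\cap\Omega\qquad\text{for }0<s\le1 .
\]
\end{lem}
\paragraph{Proof.} Assume $\tau_0=0$. Suppose that $u(\cdot,t)=0$ in $B_r(x_0)\cap\Omega$ for some $t<1$, and let $x_1\in B_{r/2}(x_0)\cap\Omega$. Outside $B_r(x_0)$ we have $|x-x_0|\le2|x-x_1|$. By Lemma \ref{lem:Carleson} there is $\delta=\delta(p,D)\in(0,\frac12)$ such that
\[
u(\cdot,t)\le\Psi_{x_1,T}(\cdot,t)\quad\text{in }\Omega,\qquad T=t+2\delta\min\{t,1-t\}.
\]
By comparison, $u(x_1,\cdot)=0$ on $[t,T)$. Thus $u$ vanishes in $B_{r/2}(x_0)\cap\Omega$ at time $t+\delta\min\{t,1-t\}$.

We iterate, starting from $t=e^{-s_1}$ and $r=1$. After a number of steps depending only on $s_1$ and $\delta$, we have $t\ge\frac12$. From then on, each step halves $r$ and multiplies $1-t$ by $1-\delta$. Define $\beta$ by $(1-\delta)^\beta=\frac12$. Since the zero set of $u$ shrinks with time, $u(\cdot,t)$ vanishes within distance $C^{-1}(1-t)^\beta$ of $x_0$ for every $t<1$. Take $t=e^{-s}$. $\Box$

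\paragraph{Proof of Theorem \ref{thm:main}, part (ii).} \emph{Step 1: H\"older continuity of $S$.} By Lemma \ref{lem:profile}(a), $S$ is bounded. Also, $\varphi(z,\xi)=0$ exactly when $\xi\ge S(z)$. So Lemma \ref{lem:expand} applies to $\varphi(z,y-c_*\tau)$ at $x_0=(z,S(z))$ and $\tau_0=0$, with $s_1$ independent of $z$. It gives $S(z')\le S(z)+c_*s$ whenever $|z'-z|<c_1s^\beta$ and $s\le1$. Hence $S$ is H\"older continuous with exponent $1/\beta$, uniformly in $D$.

\emph{Step 2: A rough location.} Let $u_0$ vanish for large $y$. Comparison with $\Psi_{x_1,2}$, for $x_1$ far from the support of $u_0$, shows that $u(\cdot,1)$ also vanishes for large $y$. Since $u(\cdot,1)\le\Phi$ and $2^\alpha>1$, Lemma \ref{lem:profile}(a) gives $L$ such that
\[
u(z,y,t)\le(t-\tfrac12)^{-\alpha}\varphi\big(z,y-c_*\ln(t-\tfrac12)-L\big)
\]
at $t=1$. The right side is a solution, so the inequality holds for all $t\ge1$. Using also \eqref{eq:lower} and enlarging $L$, we find that for large $\tau$
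\begin{equation}\label{eq:rough}
v,W>0\quad\text{if }0\le y\le c_*\tau-L,\qquad v=W=0\quad\text{if }y\ge c_*\tau+L .
\end{equation}

\emph{Step 3: The precise location.} Let $(v_1,v_2)$ be either $(v,W)$ or $(W,v)$. Suppose that $v_1(x_0,\tau_0)=0$, where $x_0=(z,y)\in\Omega$, $y\ge0$ and $\tau_0$ is large. By \eqref{eq:rough}, $y>c_*\tau_0-L$. Hence $B_1(x_0)\subset\{y>0\}$, and both solutions vanish in $B_1(x_0)\cap\Omega$ at time $\tau_0-s_1$, where $s_1=1+(2L+1)/c_*$.

Let $0<s\le1$ and $r=c_1s^\beta$. By Lemma \ref{lem:expand}, $v_1=0$ in $B_r(x_0)\cap\Omega$ up to time $\tau_0-s$. By part (i), the solution $u_2(x,t)=t^{-\alpha}v_2(x,\tau_0+\ln t)$ therefore satisfies
\[
u_2\le Ce^{-\gamma\tau_0}\qquad\text{in }(B_r(x_0)\cap\Omega)\times[e^{-s_1},e^{-s}].
\]
It vanishes at the bottom of this cylinder and on the wall. On $\partial B_r(x_0)$ we have $\Psi_{x_0,1}\ge k_0r^{p\alpha}$. So if $k_0r^{p\alpha}\ge Ce^{-\gamma\tau_0}$, comparison gives $u_2(x_0,e^{-s})=0$. This condition holds for
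\[
s=s(\tau_0):=C'e^{-\gamma'\tau_0},\qquad\gamma'=\gamma/(\beta p\alpha)<\gamma,
\]
with a suitable $C'$. We have proved that
\[
v_1(x_0,\tau_0)=0\quad\Longrightarrow\quad v_2(x_0,\tau_0-s(\tau_0))=0 .
\]

If $v(x_0,\tau)=0$, then $W(x_0,\tau-s(\tau))=0$, which means $y\ge c_*\tau+\ell+S(z)-c_*s(\tau)$. Conversely, let $y\ge c_*\tau+\ell+S(z)+c_*s(\tau)$. Then $W(x_0,\tau_0)=0$ for $\tau_0=\tau+s(\tau)$. Since $\tau_0-s(\tau_0)\ge\tau$, we get $v(x_0,\tau)=0$. Replacing $\gamma$ by $\gamma'$ completes the proof. $\Box$

\section{Comments and open problems}\label{sec:comments}
We close with two examples that delimit Theorem \ref{thm:main}, and with some questions it does not answer.

\paragraph{The exponent $\boldsymbol{\lambda_*}$ cannot be lowered.} Let $0<\lambda<\lambda'<\lambda_*$ and $u_0=\min\{1,e^{-\lambda'y}\}$, so that the integral in \eqref{eq:tail0} is finite. Let $\hat v$ be the renormalized solution with datum $\mathbf 1_{[-1,0]}(y)$. For $y_0\ge0$ we have $u_0\ge e^{-\lambda'y_0}\mathbf 1_{[y_0-1,y_0]}(y)$. Scaling and comparison give
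\[
v(z,y_0,\tau)\ge\hat v(z,0,\tau-\lambda'y_0/\alpha).
\]
Choose $c$ with $c_*<c<\alpha/\lambda'$ and take $y_0=c\tau$. Then $v(z,c\tau,\tau)\to\Phi(z)$ by \eqref{eq:local}, so $v$ outruns every shift of the wave. We do not treat the borderline case $\lambda=\lambda_*$.

\paragraph{The rate is a power of $\boldsymbol t$.} The error in part (i) cannot be $o(e^{-\tau})$ for all data with bounded support. Indeed, suppose that it is $o(e^{-\tau})$ for one such solution $u$. In the moving frame, the solution $u(x,t+1)$ then becomes
\[
(1+e^{-\tau})^{-\alpha}\varphi_\ell\big(z,\xi-c_*\ln(1+e^{-\tau})\big)+o(e^{-\tau})=\varphi_\ell-e^{-\tau}(\alpha\varphi_\ell+c_*\partial_\xi\varphi_\ell)+o(e^{-\tau}).
\]
The last bracket tends to $\alpha\Phi$ as $\xi\to-\infty$, so it is not identically zero. Thus the best exponent $\gamma(p,D)$ lies in $(0,1]$. Our proof does not determine it.

\paragraph{The speed and the shift.} For the Porous Medium Equation, the invariant integral of \cite{GG} gives formulas for $c_*$ and $\ell$. Here $\ell$ is only obtained as the limit of an iteration, and we have no formula for either number.

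\paragraph{Contact with the wall.} It is conjectured in \cite{AV} that the free boundary of the wave meets the wall tangentially. Part (ii) shows that it reaches the wall along a H\"older continuous graph over $\partial D$. The conjecture itself remains open.

\bigskip
\noindent 2020 \textit{Mathematics Subject Classification.} 35K92, 35K65, 35C07, 35B40, 35R35.

\medskip
\noindent\textit{Keywords and phrases.} $p$-Laplacian diffusion, tubular domains, stability of travelling waves, convergence rates, free boundaries.

\end{document}
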